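\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ps}{p_{\rm srch}}
\newcommand{\pd}{p_{\rm dec}}
\newcommand{\pp}{p_{\rm pred}}
\allowdisplaybreaks

\begin{document}
\title{Simultaneous Leftover Hashing against Many Entangled Parties: Settling the Existence of Multi-Copy Unclonable Encryption in the Plain Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-copy unclonable encryption requires that $t$ ciphertexts cannot be split among $t+1$ parties who, on learning the key, can all tell which of two messages was encrypted. The case $t=1$ was recently settled. For general $t$ this guarantee has been known only with a random oracle. We achieve it unconditionally, for every $t$ fixed in advance, with an efficient scheme of constant rate. The main tool is a leftover hash lemma for any number $k$ of entangled, non-communicating parties: if they cannot all guess a secret, then they cannot all learn a message masked by a hash of that secret, even when they receive the same seed. In particular, if they can all guess $y\in\F_q^n$ with probability at most $p$, then they can all predict a common random inner product with probability at most $1/q+5kp^{1/12}$. The optimal leading term $1/q$ was previously known only for two parties over $\F_2$. For two parties over larger fields the best leading term was $6q^{-1/3}$. Over $\F_2$ we also make the reduction efficient, with a loss polynomial in $k$. Consequently, search security against an unbounded polynomial number of copies can always be upgraded to indistinguishability for one-bit messages.
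\end{abstract}

\section{Introduction}
A quantum ciphertext can be made impossible to copy \cite{Got,BL}. In the game of Broadbent and Lord \cite{BL}, an adversary splits a ciphertext between two parties, who are then separated and given the key. Monogamy of entanglement \cite{TFKW} prevents both of them from recovering a long random message. This is called search security. The more useful requirement, unclonable indistinguishability, is that they cannot both identify which of two known messages was sent with probability noticeably above $1/2$. Against a single adversary one passes from the first kind of guarantee to the second by the leftover hash lemma \cite{RK} or the Goldreich--Levin theorem \cite{GL,AC}. Against two entangled adversaries these tools were long available only when the two received independent seeds \cite{KT,AKL}. In encryption the seed is part of the key, so it is the same for both. Statements for identical seeds were put forward as conjectures, notably the simultaneous inner product conjecture of Ananth and Behera \cite{AB}.

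For two parties, the picture changed in 2026. Unclonable indistinguishability was achieved unconditionally by Bhattacharyya, Broadbent and Culf \cite{BBC1}, efficiently by Ananth, Ragavan and Sahai \cite{ARS}, and for long messages in \cite{BBC2}. Behera, \c{C}akan and Goyal proved a decisional monogamy theorem for coset states \cite{BCG}. Closest to this work, Coladangelo, Liu and Xie \cite{CLX} and Ananth \cite{Ana} proved a Goldreich--Levin theorem for two parties with an identical seed over $\F_2$, the former with an efficient reduction. Both of these proofs use a cancellation that is special to two parties and one bit. Over $\F_q$, the bound of \cite{Ana} on simultaneous prediction has leading term $6q^{-1/3}$, which is vacuous for $q\leq216$, whereas blind guessing achieves only $1/q$.

Less is known when the adversary holds $t$ ciphertexts and must serve $t+1$ parties. Poremba, Ragavan and Vaikuntanathan \cite{PRV} proved search security against parties limited to a single oracle query. \c{C}akan, Goyal, Kitagawa, Nishimaki and Yamakawa \cite{CGKNY} obtained search security in the plain model, assuming learning with errors for bounded $t$, and indistinguishability obfuscation and one-way functions for unbounded $t$. They obtained indistinguishability only in the quantum random oracle model. Bartusek and Goldin \cite{BG} gave compilers that make a multi-copy unclonable bit reusable, taking such a bit as a hypothesis. To our knowledge, $t\to t+1$ indistinguishability in the plain model has remained open. Resolving it calls for a search-to-decision theorem that works for more than two parties.

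\subsection{Overview of Contribution}
We prove a simultaneous leftover hash lemma for any number of parties and any output alphabet (Theorem \ref{thm:hash}). Its error is polynomial in the number of parties and in the search probability. For inner products over $\F_2$ we give an efficient version (Theorem \ref{thm:gl}). We then construct unconditionally secure $t\to t+1$ unclonable encryption for messages of any length (Theorem \ref{thm:ue}).

The proofs remove the parties one at a time. For each party we find a local operator that separates the state into a part where the party nearly knows the secret and a part where it knows nothing about the hash. The difficulty is the interference between these parts. We show that, for a suitably chosen operator, the interference cannot noticeably increase the winning probability.

\subsection{Notation}
We write $[k]=\{1,\dots,k\}$, and $y_{-j}$ for a tuple $y$ with its $j$th entry removed. Logarithms are to base $2$. All sets are finite and all Hilbert spaces are finite dimensional. For Hermitian operators, $A\leq B$ means that $B-A$ is positive semidefinite, and $\mathbf 1[A\leq c]$ is a spectral projector of $A$. Identity factors on other registers are suppressed. $H^\theta\ket y$ is the BB84 state that encodes $y\in\{0,1\}^n$ in the bases $\theta\in\{0,1\}^n$.

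\section{The $k$ Party Model}\label{sec:model}
\subsection{Secrets and States}
There are $t$ secrets $y=(y_1,\dots,y_t)\in\mathcal Y^t$, with an arbitrary joint distribution. There are $k$ parties who cannot communicate, and who share a state that depends on $y$. After purification, this is described by vectors
\[
\psi_y\in\mathcal H_1\otimes\cdots\otimes\mathcal H_k\otimes\mathcal H_{\rm ref},\qquad \|\psi_y\|^2=\mathbb P(y).
\]
We regard $\psi=(\psi_y)_y$ as one unit vector in the direct sum over $y$. A family of operators $A=(A_y)_y$ acts blockwise, so that $\ip{\psi}{A\psi}=\sum_y\ip{\psi_y}{A_y\psi_y}$.

\subsection{Hash Functions}
Let $\mathcal Z$ be an abelian group of order $q$. Let $h_r:\mathcal Y\to\mathcal Z$ be a family of functions, indexed by a random seed $r$, such that
\begin{equation}\label{eq:univ}
\mathbb P_r\big(h_r(x)=h_r(x')\big)=1/q\qquad\text{for all }x\neq x'.
\end{equation}
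Examples are the inner product $h_r(x)=r\cdot x$ on $\F_q^n$, and the first $\ell$ bits of the product $rx$ in $\F_{2^n}$. In general we set $\kappa=q^2$. We may instead set $\kappa=2q$ if the events $h_r(x')=h_r(x)$ and $h_r(x'')=h_r(x)$ are independent for all distinct $x,x',x''$. This is the case for multiplication by a uniformly random binary matrix.

\subsection{Decision, Prediction, Search}
In the \emph{decision game}, a label $b$ is uniform on a set of size $d$. Messages $m=(m_1,\dots,m_t)\in\mathcal Z^t$ are arbitrarily correlated with $b$. The pair $(b,m)$, the seeds $r_1,\dots,r_t$, and the secrets together with the state, are mutually independent. Every party receives the same challenge
\[
(r,z),\qquad r=(r_1,\dots,r_t),\qquad z_j=m_j+h_{r_j}(y_j).
\]
The probability that all $k$ parties output $b$ is denoted $\pd$. By adding local ancillas, we may assume that party $i$ uses a projective measurement $\{P^{r,z}_{i,b}\}_b$.

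The other two games have $t=1$. In the \emph{prediction game}, every party receives $r$, and $\pp$ is the probability that all output $h_r(y)$. A prediction strategy gives a decision strategy with the same success probability for $b=m$ uniform on $\mathcal Z$. In the \emph{search game} there is no challenge, and $\ps$ is the largest probability, over all local measurements, that all parties output $y$. Shared randomness does not increase $\ps$.

\subsection{Multi-Copy Unclonable Encryption}
An encryption scheme has a classical key. Its ciphertext is a pure state determined by the key, the message and the coins of the encryptor. An adversary chooses two lists of messages $(m^0_j)_{j\in[t]}$ and $(m^1_j)_{j\in[t]}$. It receives encryptions of $m^b_1,\dots,m^b_t$ under one key, for a uniform bit $b$, and applies any channel with $t+1$ output registers. Each register goes to a different party. The parties are given the key, and they win if all of them output $b$. As in \cite{CGKNY}, there are two versions. With \emph{independent ciphertexts}, each encryption uses fresh coins. With \emph{identical copies}, each list repeats one message and the same coins are used $t$ times.

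\section{Results}
\begin{theorem}\label{thm:hash}
Let $t=1$. For every $k$, every state, every hash family satisfying (\ref{eq:univ}), and all strategies,
\begin{align}
\pd&\leq\frac1d+5\left(k^9\kappa\,\ps\right)^{1/10},\label{eq:dec}\\
\pp&\leq\frac1q+5k\,\ps^{1/12}.\label{eq:pred}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:gl}
Let $h_r(y)=r\cdot y$ on $\F_2^n$, and suppose that $k$ quantum circuits achieve $\pp\geq\frac12+\epsilon$. Then there are local algorithms, using shared random bits, with which all $k$ parties output $y$ with probability $\Omega((\epsilon/k)^8)$. Given $k$ and $\epsilon$, each algorithm makes $O((k/\epsilon)^4\log(k/\epsilon))$ calls to that party's circuit and its inverse, and uses $\mathrm{poly}(n,k/\epsilon)$ other gates.
\end{theorem}

\begin{theorem}\label{thm:ue}
For all integers $t,\ell\geq1$ and $\epsilon\in(0,\frac12)$, there is a perfectly correct encryption scheme for $\ell$-bit messages in which every adversary, regardless of computational power, wins the $t\to t+1$ game with probability at most $\frac12+\epsilon$. This holds both for independent ciphertexts and for identical copies. Ciphertexts have $O(n)$ qubits and keys have $O(tn)$ bits, where $n=O(\ell+t\log(t/\epsilon))$. All algorithms run in time $\mathrm{poly}(n)$.
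\end{theorem}

\subsubsection*{Settling Multi-Copy Indistinguishability}
Theorem \ref{thm:ue} uses no oracle and no computational assumption. The number $t+1$ is optimal, since $t$ parties can be handed one ciphertext each. When $t$ is not bounded in advance, Theorem \ref{thm:gl} gives the following.

\begin{corollary}\label{cor}
Suppose that an efficient scheme has this property for every polynomial $t$: given $t$ identical copies of an encryption of a uniform $y\in\{0,1\}^n$, no polynomial-time adversary enables $t+1$ parties to all recover $y$ with non-negligible probability. Then there is an efficient scheme for one-bit messages in which, for every polynomial $t$, polynomial-time adversaries win the $t\to t+1$ game with identical copies with probability at most $\frac12$ plus a negligible amount.
\end{corollary}
Schemes that are search secure against an unbounded number of copies are constructed in \cite{CGKNY} from indistinguishability obfuscation and one-way functions.

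\subsubsection*{Settling Non-Local Search-to-Decision over Every Finite Field}
A common random guess achieves $\pp=1/q$. Hence (\ref{eq:pred}) has the optimal leading term, with an error that does not depend on $q$. Already for $k=2$ this closes the gap left in \cite{Ana}. For $k=q=2$, the exponent $1/4$ of \cite{CLX} is better than ours.

\subsubsection*{The Simultaneous Inner Product Conjecture}
Take $d=2$, with $m=0$ for one label and $m$ uniform for the other. This is the identical-challenge game of \cite{AB}. So (\ref{eq:dec}) proves the information-theoretic form of that conjecture whenever $q^2\ps$ is negligible.

\subsubsection*{Entropy Loss}
With random binary matrices, (\ref{eq:dec}) extracts $\log(1/\ps)-O(\log(k/\epsilon))$ bits with error $\epsilon$. The first term cannot be improved. Indeed, if $y$ is uniform on a publicly known set of size $1/\ps$, then the game just described is won with probability at least $1-1/(2q\ps)$.

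\section{Short Lists under Entanglement}
This section explains the idea. It is informal, and the later proofs do not depend on it.

\subsection{Toy Setting without Entanglement}
Suppose that the parties hold classical information. Let party 1 list its $L$ most likely candidates for $y$, with $L\gg q$. On the event that $y$ is missing from the list, party 1 learns almost nothing about the hash, and is correct with probability about $1/d$. On the complementary event, ignore party 1 and repeat the argument for party 2. After $k$ rounds,
\[
\pd\lesssim\frac1d+\mathbb P(y\text{ is on all }k\text{ lists}).
\]
This is in the spirit of min-entropy splitting \cite{DFRSS}. If $y$ is on every list, then a shared random subset of $\mathcal Y$ of density about $1/(kL)$ isolates it in all the lists at once with probability about $1/(kL)$. So the last term is at most of order $kL\ps$.

\subsection{Sketch of Proof}
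With entanglement, the list becomes a family of positive operators $W_y$ with $\sum_yW_y\leq LI$. The two events become two vectors, $u=(I+W)^{-1}\psi$ and $v=Wu$, which add up to $\psi$. A measurement can make these vectors interfere. We show that the gain from interference is controlled by how much the party's own measurement can raise $\ip{u}{Wu}$.

We therefore choose the best list for the given state. A measurement that does not depend on $y$ only rotates this list into another list, which cannot be better. The actual measurement does depend on $y$, but only through $h_r(y)$. It is constant on each set of candidates that have the same image under $h_r$. If each of these $q$ sets carries weight at most about $L/q$, then we may rotate each set separately and still have a list of total weight about $L$. Pairwise collision probabilities suffice to bound these weights.

Such collision estimates underlie the usual leftover hash lemma. We call the sets \emph{aligned image sets} after Davoodi and Jafar \cite{DJ}, who bound their sizes through pairwise alignment probabilities to prove converses for broadcast channels. Here the sets carry operator weights.

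\section{Proof of Theorem \ref{thm:hash}}\label{sec:proof}
We prove the central lemma for any number $t$ of secrets, because Theorem \ref{thm:ue} needs it in that form. Fix $\delta\in(0,1]$, and put
\[
w=t/\delta^2,\qquad L=\kappa t^3/\delta^8.
\]
Note that $L\geq qw$. A family of operators $(W^j_y)_{j\in[t],\,y\in\mathcal Y^t}$ on one party's register is \emph{admissible} if
\begin{equation}\label{eq:adm}
0\leq W^j_y\leq wI\quad\text{for all }j,y,\qquad\qquad \sum_{y_j}W^j_y\leq LI\quad\text{for all }j,y_{-j}.
\end{equation}
We write $W_y=\sum_jW^j_y$, and call $F_y=W_y(I+W_y)^{-1}$ the \emph{filter} of the family. It satisfies $0\leq F_y\leq I$ and $F_y\leq W_y$.

\begin{lemma}\label{lem:split}
There are admissible families, one for each party, whose filters $F_1,\dots,F_k$ satisfy
\begin{equation}\label{eq:split}
\pd\leq\frac{1-f}{d}+f+k\delta,\qquad f=\ip{\psi}{(F_1\otimes\cdots\otimes F_k)\psi}.
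\end{equation}
\end{lemma}
Steps 1--7 prove the lemma. Steps 8 and 9 deduce the theorem.

\begin{enumerate}
\item {\bf Removing One Party at a Time}\\
Let $\omega=(b,m,r)$, and let $\E$ denote the average over $\omega$. For fixed $\omega$, let $P_i$ be the projector onto the event that party $i$ is correct. Its block at $y$ is $P^{r,z}_{i,b}$, with $z_j=m_j+h_{r_j}(y_j)$. Thus $\pd=\E\ip{\psi}{P_1\cdots P_k\psi}$.

Fix a party and drop its index. Let $\psi$ now be any vector with $\|\psi\|\leq1$ that does not depend on $\omega$. Let $Q$ be any projector on the other registers, which may depend on $\omega$ and $y$. We will find an admissible family such that
\begin{equation}\label{eq:one}
\E\ip{\psi}{PQ\psi}\leq\frac{\|\psi\|^2-\|F^{1/2}\psi\|^2}{d}+\E\ip{F^{1/2}\psi}{QF^{1/2}\psi}+\delta.
\end{equation}
Apply this to party 1 with $Q=P_2\cdots P_k$. Then apply it to party 2 with the vector $F_1^{1/2}\psi$ and $Q=P_3\cdots P_k$, and so on, ending with $Q=I$. The first terms telescope, and the result is (\ref{eq:split}).

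\item {\bf Separating the Interference Term}\\
For any $W\geq0$ on the party's register, put
\[
u=(I+W)^{-1}\psi,\qquad v=Wu=F\psi,\qquad a=\ip{u}{Wu}.
\]
Then $\psi=u+v$ and $\|u\|\leq1$. Also $0\leq a\leq\frac14$, because $\lambda/(1+\lambda)^2\leq\frac14$ for $\lambda\geq0$. Define the commuting reflections $R=2P-I$ and $U=2Q-I$, and write $P^\perp=I-P$, $Q^\perp=I-Q$. Since $PQ^\perp+P^\perp Q=\frac12(I-RU)$,
\begin{align*}
\re\ip{u}{P\psi}+\re\ip{v}{Q\psi}-\ip{\psi}{PQ\psi}
&=\re\ip{u}{PQ^\perp\psi}+\re\ip{v}{P^\perp Q\psi}\\
&=\|PQ^\perp u\|^2+\|P^\perp Qv\|^2+\tfrac12\re\ip{v}{(I-RU)u}.
\end{align*}
Dropping the two squares, and using that $F$ commutes with $Q$, we obtain
\[
\ip{\psi}{PQ\psi}\leq\re\ip{u}{P\psi}+\ip{F^{1/2}\psi}{QF^{1/2}\psi}+\tfrac12\big(\re\ip{v}{RUu}-a\big).
\]
Now $\ip{u}{\psi}=\|\psi\|^2-\|F^{1/2}\psi\|^2$. So (\ref{eq:one}) follows from the two estimates
\begin{align}
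\E\,\re\ip{u}{P\psi}&\leq\ip{u}{\psi}/d+\delta/2,\label{eq:A}\\
\E\,\re\ip{v}{RUu}&\leq a+5\delta/8.\label{eq:B}
\end{align}

\item {\bf Choosing the Best List}\\
The admissible families form a compact convex set. Choose one that minimizes $\ip{\psi}{(I+W)^{-1}\psi}$. This choice does not depend on $\omega$. If $\widetilde W$ is the sum of any other admissible family, the derivative of the objective at $W$ in the direction $\widetilde W-W$ is $-\ip{u}{(\widetilde W-W)u}$, and it must be nonnegative. Hence
\begin{equation}\label{eq:opt}
\sum_j\ip{u}{\widetilde W^ju}\leq a\qquad\text{for every admissible family }(\widetilde W^j_y).
\end{equation}

\item {\bf Bounding the Success Probability off the List}\\
For any Hermitian operators $A_{r,\zeta}$, indexed by one seed $r$ and by $\zeta\in\mathcal Z$,
\begin{equation}\label{eq:bessel}
\sum_{x\in\mathcal Y}\Big(\E_r\Big[A_{r,h_r(x)}-\frac1q\sum_\zeta A_{r,\zeta}\Big]\Big)^2\leq\E_r\sum_\zeta A_{r,\zeta}^2.
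\end{equation}
Indeed, by (\ref{eq:univ}) the functions $(r,\zeta)\mapsto\mathbf 1[h_r(x)=\zeta]-1/q$, for $x\in\mathcal Y$, are orthogonal with respect to $\E_r\sum_\zeta$ and have norm at most $1$. So (\ref{eq:bessel}), evaluated on a vector $\xi$, is Bessel's inequality for the function $(r,\zeta)\mapsto A_{r,\zeta}\xi$.

Let $B^j_y$ be the average of $P^{r,z}_b$ when $z_1,\dots,z_j$ are generated as in the game and $z_{j+1},\dots,z_t$ are independent and uniform. Then $B^t=\E P$. Also $B^0=I/d$, because in that case $b$ is independent of the challenge. Put $\Delta^j=B^j-B^{j-1}$, so that $\|\Delta^j_y\|\leq1$.

Fix $j$ and $y_{-j}$. Let $A_{r_j,\zeta}$ be the average defining $B^j_y$, taken with $r_j$ held fixed and with $\zeta$ in place of $h_{r_j}(y_j)$. Then $0\leq A_{r_j,\zeta}\leq I$, and (\ref{eq:bessel}) gives $\sum_{y_j}(\Delta^j_y)^2\leq qI$. The family $\widetilde W^j=w(\Delta^j)^2$ is therefore admissible. By (\ref{eq:opt}), $\sum_j\|\Delta^ju\|^2\leq1/(4w)$, and so
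\[
\E\,\re\ip{u}{P\psi}-\frac{\ip{u}{\psi}}{d}=\sum_j\re\ip{\Delta^ju}{\psi}\leq\sqrt{\frac{t}{4w}}=\frac\delta2.
\]
This proves (\ref{eq:A}).

\item {\bf Bounding the Weight of Aligned Image Sets}\\
Fix $j$ and $y_{-j}$. In this step only, write $W_x$ for $W^j_y$ at $y_j=x$, and $h$ for $h_{r_j}$. The weight of the aligned image set $h^{-1}(\zeta)$, and its deviation from the mean, are
\[
S_\zeta=\sum_{x:\,h(x)=\zeta}W_x,\qquad D_\zeta=S_\zeta-\frac1q\sum_xW_x.
\]
Let $K_\zeta=\mathbf 1[D_\zeta\leq\delta L/q]$. By (\ref{eq:adm}) and the definition of $K_\zeta$,
\begin{equation}\label{eq:K}
K_\zeta S_\zeta K_\zeta\leq(1+\delta)\frac LqI,\qquad\qquad I-K_\zeta\leq\Big(\frac{q}{\delta L}\Big)^2D_\zeta^2.
\end{equation}
Expanding the square and using (\ref{eq:univ}), all terms with two distinct candidates cancel:
\[
\E\sum_\zeta D_\zeta^2=\sum_{x,x'}\Big(\mathbb P\big(h(x)=h(x')\big)-\frac1q\Big)W_xW_{x'}=\Big(1-\frac1q\Big)\sum_xW_x^2\leq wLI.
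\]
In particular, $\E D_{h(x)}^2\leq wLI$ for every $x$. In the case $\kappa=2q$ we can do better. Write
\[
D_{h(x)}=\Big(1-\frac1q\Big)W_x+\sum_{x'\neq x}\Big(\mathbf 1[h(x')=h(x)]-\frac1q\Big)W_{x'}.
\]
The coefficients in the sum are centered and uncorrelated, so $\E D_{h(x)}^2\leq(w^2+wL/q)I\leq(2wL/q)I$.

Let $K^j$ be the projector whose block at $y$ is $K_{h(y_j)}$. In both cases we have shown that
\begin{equation}\label{eq:tail}
\E(I-K^j)\leq\frac{\kappa w}{\delta^2L}I=\frac{\delta^4}{t^2}I.
\end{equation}

\item {\bf Rotating Each Aligned Image Set}\\
Fix $\omega$, and define
\[
\widetilde W^j=\frac1{1+\delta}RK^jW^jK^jR.
\]
This family is admissible. Its blocks clearly lie between $0$ and $wI$. For fixed $j$ and $y_{-j}$, the block of $R$ depends on $y_j$ only through $\zeta=h_{r_j}(y_j)$. Call it $R_\zeta$. By (\ref{eq:K}),
\[
\sum_{y_j}\widetilde W^j_y=\frac1{1+\delta}\sum_{\zeta\in\mathcal Z}R_\zeta K_\zeta S_\zeta K_\zeta R_\zeta\leq LI.
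\]
Next we use $2\re\ip{\xi}{W^j\eta}\leq\ip{\xi}{W^j\xi}+\ip{\eta}{W^j\eta}$, with $\xi=u$ and $\eta=K^jRUu$. The reflection $U$ acts on other registers, so it cancels from the last term. With $v^j=W^ju$, (\ref{eq:opt}) then gives
\begin{equation}\label{eq:main}
\sum_j\re\ip{v^j}{K^jRUu}\leq\frac a2+\frac{1+\delta}2\sum_j\ip{u}{\widetilde W^ju}\leq a+\frac\delta8.
\end{equation}

\item {\bf Bounding the Contribution of Heavy Sets}\\
The vectors $v^j$ do not depend on $\omega$, and $\sum_j\|v^j\|^2\leq wa\leq w/4$. By (\ref{eq:tail}) and the Cauchy--Schwarz inequality,
\[
\E\sum_j\re\ip{v^j}{(I-K^j)RUu}\leq\sum_j\E\|(I-K^j)v^j\|\leq\frac{\delta^2}{t}\sum_j\|v^j\|\leq\frac{\delta^2}{t}\sqrt{\frac{tw}4}=\frac\delta2.
\]
Since $v=\sum_jv^j$, adding this to (\ref{eq:main}) proves (\ref{eq:B}). This completes the proof of Lemma \ref{lem:split}.

\item {\bf From Lists to a Common Guess}\\
From here on $t=1$. The next lemma is proved in Appendix \ref{app:iso}.
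\begin{lemma}\label{lem:iso}
Let $L'>0$. If operators $F_{i,y}$ on $\mathcal H_i$ satisfy $0\leq F_{i,y}\leq I$ and $\sum_yF_{i,y}\leq L'I$, then
$\ip{\psi}{(F_1\otimes\cdots\otimes F_k)\psi}\leq4\sqrt{kL'\ps}$.
\end{lemma}
The filters of Lemma \ref{lem:split} satisfy the hypothesis with $L'=\kappa/\delta^8$. Hence
\[
\pd\leq\frac1d+k\delta+4\delta^{-4}\sqrt{k\kappa\ps}.
\]
The choice $\delta=(\kappa\ps/k)^{1/10}$ gives (\ref{eq:dec}). If this value exceeds $1$, then (\ref{eq:dec}) is trivial.

\item {\bf Removing the Dependence on $q$ for Prediction}\\
Let $\tau=\ps^{1/12}$. We may assume that $\tau\leq\frac15$. If $q\leq1/\tau$, then (\ref{eq:dec}) with $d=q$ and $\kappa=q^2$ implies (\ref{eq:pred}).

Suppose that $q>1/\tau$. Let $P_i$ be the projector onto a correct prediction by party $i$, and put $\Delta_i=\E P_i-I/q$. Applying (\ref{eq:bessel}) to that party's projective measurements gives $\sum_y\Delta_{i,y}^2\leq I$. So the projectors $\Pi_{i,y}=\mathbf 1[\Delta_{i,y}>\tau]$ sum to at most $\tau^{-2}I$. Split $\psi$ into the orthogonal pieces
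\[
\xi_0=\Pi_1\cdots\Pi_k\psi,\qquad \xi_i=\Pi_1\cdots\Pi_{i-1}(I-\Pi_i)\psi\quad(i\in[k]).
\]
Lemma \ref{lem:iso} gives $\|\xi_0\|^2\leq4\sqrt k\,\tau^5$. For $i\in[k]$ we have $\E\|P_i\xi_i\|^2\leq(1/q+\tau)\|\xi_i\|^2\leq2\tau\|\xi_i\|^2$. By the triangle inequality, $\sqrt{\pp}\leq\|\xi_0\|+\sqrt{2k\tau}$. Therefore $\pp\leq8\sqrt k\,\tau^5+4k\tau\leq5k\tau$.
\end{enumerate}
\hfill$\Box$

\section{Proof of Theorem \ref{thm:gl}}
The list chosen in Section \ref{sec:proof} need not be efficiently implementable. Over $\F_2$ we can replace it with an explicit one. Put $\delta=\epsilon/(2k)$.

\begin{enumerate}
\item {\bf An Explicit List}\\
Fix a party. Let $V_r$ be the reflection that runs its circuit unitarily on input $r$, applies the phase $(-1)^{\text{output}}$, and uncomputes. Define
\[
\widehat V_y=\E_r(-1)^{r\cdot y}V_r,\qquad \Phi(A)=\E_rV_rAV_r.
\]
The circuit of Adcock and Cleve \cite{AC} applies $V_r$ to a uniform superposition of seeds and then applies a Hadamard transform to the seed register. It implements the isometry $\xi\mapsto\sum_y\ket y\otimes\widehat V_y\xi$. Choose an integer $T=O(\delta^{-1}\log(1/\delta))$ with $(1+\delta)^{1-T}\leq\delta^3$, and set
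\[
W_y=\delta^{-2}\sum_{l=0}^{T-1}(1+\delta)^{-l}\Phi^l(\widehat V_y^2),\qquad L=\delta^{-2}\sum_{l=0}^{T-1}(1+\delta)^{-l}\leq2\delta^{-3}.
\]
Then $\{W_y/L\}_y$ is the following measurement. Sample $l<T$ with probability proportional to $(1+\delta)^{-l}$, apply $V_r$ for $l$ independent seeds, run the circuit of \cite{AC}, and measure $y$. Up to truncation, this is the measurement used by one of the two parties in \cite{CLX}. From the definition,
\begin{equation}\label{eq:super}
\widehat V_y^2\leq\delta^2W_y,\qquad\Phi(W_y)\leq(1+\delta)W_y+\delta I.
\end{equation}

\item {\bf Verifying the Two Estimates}\\
Step 2 of Section \ref{sec:proof} used only $W\geq0$, and we keep its notation, with $d=2$. The block of $R$ at $y$ is $(-1)^{r\cdot y}V_r$. Thus $\E P=\frac12(I+\widehat V)$ and $\E RWR=\Phi(W)$. The first inequality in (\ref{eq:super}) gives $\|\widehat Vu\|^2\leq\delta^2a\leq\delta^2/4$, which implies (\ref{eq:A}). The second gives
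\[
\E\,\re\ip{Wu}{RUu}\leq\frac a2+\frac12\ip{u}{\Phi(W)u}\leq a+\frac{5\delta}8,
\]
which is (\ref{eq:B}). So (\ref{eq:one}) holds for every party, and telescoping yields $\pp\leq\frac12+\frac f2+k\delta$. Hence
\begin{equation}\label{eq:f}
f=\ip{\psi}{(F_1\otimes\cdots\otimes F_k)\psi}\geq\epsilon.
\end{equation}

\item {\bf Amplification When the Secret Can Be Recognized}\\
Suppose first that each party has an oracle that tests equality with $y$. We use the alternating measurements of Marriott and Watrous \cite{MW}. Implement the measurement of Step 1 by a unitary $C$ with ancillas in the zero state. Let $\Pi_0$ project the ancillas onto zero, and let $\Pi_1=C^\dagger(\ket y\langle y|\otimes I)C$. On the range of $\Pi_0$ we have $\Pi_0\Pi_1\Pi_0=W_y/L$.

The party measures $\Pi_1$. If the test accepts, it reads and outputs the candidate in the output register of $C$. Otherwise it measures $\Pi_0$, ignores the result, and tries again. It makes at most $J=\lceil L/2\rceil+1$ attempts.

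By Jordan's lemma, the space splits into orthogonal subspaces of dimension at most two that are invariant under both projectors. In a subspace where $W_y/L$ has eigenvalue $\lambda$, the first attempt succeeds with probability $\lambda$. Each later attempt succeeds with conditional probability $2\lambda(1-\lambda)$. The probability that all attempts fail is
\[
(1-\lambda)\big(1-2\lambda(1-\lambda)\big)^{J-1}\leq\frac{1-\lambda}{1+L\lambda(1-\lambda)}\leq\frac1{1+L\lambda}.
\]
So the measurement operator for the event that party $i$ outputs $y$ is at least $F_{i,y}$. By (\ref{eq:f}), all parties succeed with probability at least $\epsilon$.

\item {\bf Replacing the Oracle by a Shared Random Set}\\
We combine isolation \cite{VV} with the hybrid argument of \cite{BBBV}. The parties share a uniform binary matrix $M$ with $\sigma$ rows and a uniform $c\in\F_2^\sigma$. In place of equality with $y$, they test membership in $\mathcal T=\{x:Mx=c\}$. Let $s=2^{-\sigma}$. Condition on $y\in\mathcal T$, an event of probability $s$ for every $y$. Each $x\neq y$ then lies in $\mathcal T$ with probability $s$.

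Purify the whole execution, so that it is a unitary circuit with $kJ$ oracle calls. On a vector $\xi$, the two oracles differ in norm by at most twice the norm of the part of $\xi$ whose query lies in $\mathcal T\setminus\{y\}$. The intermediate states of the execution in Step 3 do not depend on $\mathcal T$. Each call therefore contributes at most $2\sqrt s$ in root mean square, and the final states of the two executions are within $2kJ\sqrt s$ in root mean square.

Choose $\sigma$ so that $\epsilon/(32k^2J^2)<s\leq\epsilon/(16k^2J^2)$. Then all parties output $y$ with probability at least
\[
s\big(\sqrt\epsilon-2kJ\sqrt s\big)^2\geq\frac{\epsilon^2}{128k^2J^2}=\Omega\big((\epsilon/k)^8\big).
\]
Each party uses its circuit $O(JT)=O((k/\epsilon)^4\log(k/\epsilon))$ times.
\end{enumerate}
\hfill$\Box$

\medskip\noindent{\it Proof of Corollary \ref{cor}.} Add a uniform $r\in\F_2^n$ and a uniform bit $e$ to the key. To encrypt $b$, sample $y$ and output an encryption of $y$ together with the bit $c=b+r\cdot y+e$. The variables $y,r,c,e$ are independent and uniform, and $b=c+e+r\cdot y$. An adversary against the original scheme can therefore sample $c$ and $e$ itself. Once the original key is revealed, guessing $b$ is exactly the prediction game for $r\cdot y$ with $k=t+1$ parties. By Theorem \ref{thm:gl}, an inverse polynomial advantage gives a polynomial-time attack in which all parties recover $y$ with inverse polynomial probability.\hfill$\Box$

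\section{Proof of Theorem \ref{thm:ue}}\label{sec:ue}
We use the monogamy bound of Tomamichel, Fehr, Kaniewski and Wehner \cite{TFKW}, in the form given in \cite{BL}.

\begin{lemma}[\cite{TFKW,BL}]\label{lem:moe}
Let $\theta,x\in\{0,1\}^n$ be independent and uniform. Suppose that a channel splits $H^\theta\ket x$ between two parties, who then receive $\theta$. They both output $x$ with probability at most $\gamma^n$, where $\gamma=\frac12+\frac1{2\sqrt2}$.
\end{lemma}

\begin{enumerate}
\item {\bf The Scheme}\\
Put
\[
\delta=\frac{\epsilon}{2(t+1)},\qquad n=5\big\lceil4\ell+(4t+22)\log(1/\delta)\big\rceil,\qquad N=2n+\ell.
\]
For $r,x\in\F_{2^n}$, let $h_r(x)$ be the first $\ell$ bits of $rx$. This family satisfies (\ref{eq:univ}) with $q=2^\ell$.

The key is a uniform polynomial $g$ of degree less than $t$ over $\F_{2^N}$. For a nonce $\nu\in\F_{2^N}$, parse $g(\nu)$ as $(\theta,r,e)$, of lengths $n,n,\ell$. For $x\in\{0,1\}^n$ define the \emph{basic ciphertext}
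\[
\ket{\Gamma(\nu,x,m)}=\ket\nu\otimes H^\theta\ket x\otimes\ket{m+h_r(x)+e}.
\]
The coins of the encryptor describe a $t$-wise independent function $X:\F_{2^N}\to\{0,1\}^n$ and, independently, a $2t$-wise independent function $\chi:\F_{2^N}\to\{0,1\}$. Both can be taken to be truncations of random polynomials. The ciphertext is
\[
2^{-N/2}\sum_\nu(-1)^{\chi(\nu)}\ket{\Gamma(\nu,X(\nu),m)}.
\]
To decrypt, measure $\nu$, compute $g(\nu)$, measure $x$ in the bases $\theta$, and remove the mask. Correctness and the bounds on size and time are immediate.

\item {\bf Reduction to Basic Ciphertexts}\\
In the \emph{basic game}, the adversary receives $\ket{\Gamma(\nu_j,y_j,m^b_j)}$ for $j\in[t]$. Here the nonces are uniform subject to being distinct, and $y_1,\dots,y_t$ are independent and uniform. The following lemma is proved in Appendix \ref{app:sym}.
\begin{lemma}\label{lem:sym}
With independent ciphertexts or with identical copies, the winning probability exceeds the optimal winning probability of the basic game by at most $t^22^{-N}$.
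\end{lemma}

\item {\bf Reduction to the Decision Game}\\
In the basic game, the values $g(\nu_j)=(\theta_j,r_j,e_j)$ are independent and uniform. Together with the nonces they determine $g$. We may equivalently sample the masked messages $c_j$ uniformly, and afterwards define
\[
e_j=c_j+z_j,\qquad z_j=m^b_j+h_{r_j}(y_j).
\]
The input to the adversary is then $\bigotimes_j\ket{\nu_j}\otimes H^{\theta_j}\ket{y_j}\otimes\ket{c_j}$, which involves neither $b$ nor the seeds. Let $\psi$ be the state after the split, with a copy of all the $\nu_j,\theta_j,c_j$ added to each party's register. From these and $(r,z)$, each party can compute the key. This is a decision game with $t$ secrets, $d=2$, $k=t+1$ and $\kappa=4^\ell$. By Lemma \ref{lem:split}, it is won with probability at most $\frac12+\frac\epsilon2+f$.

\item {\bf Two Parties Must List the Same Secret}\\
Let $(W^j_{i,y})$ be the admissible family of party $i$. Since $0\leq F_i\leq\sum_jW^j_i$,
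\[
f\leq\sum_{\pi:[t+1]\to[t]}\Big\langle\psi,\bigotimes_{i=1}^{t+1}W_i^{\pi(i)}\,\psi\Big\rangle.
\]
For each map $\pi$ there are $i\neq i'$ with $\pi(i)=\pi(i')$. Call this common value $j$. Bounding the other $t-1$ factors by $wI$, the term for $\pi$ is at most $w^{t-1}\ip{\psi}{(W^j_i\otimes W^j_{i'})\psi}$.

Fix $y_{-j}$. By (\ref{eq:adm}), the operators $W^j_{i,y}/L$, indexed by $y_j$, can be completed to a measurement for party $i$. The same holds for party $i'$. The registers of these two parties are obtained by applying a channel to the single state $H^{\theta_j}\ket{y_j}$ and then revealing $\theta_j$, because the channel can generate everything else itself. Lemma \ref{lem:moe}, averaged over $y_{-j}$, gives $\ip{\psi}{(W^j_i\otimes W^j_{i'})\psi}\leq L^2\gamma^n$. Thus
\[
f\leq t^{t+1}w^{t-1}L^2\gamma^n.
\]

\item {\bf Combining the Bounds}\\
Since $t\leq1/\delta$, we have $w\leq\delta^{-3}$ and $L\leq4^\ell\delta^{-11}$. Since $\gamma^5<\frac12$,
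\[
f\leq16^\ell\,\delta^{-4t-20}\,2^{-n/5}\leq\delta^2\leq\epsilon/4.
\]
Also $t^22^{-N}\leq\delta\leq\epsilon/4$. The winning probability is therefore at most $\frac12+\frac\epsilon2+\frac\epsilon4+\frac\epsilon4=\frac12+\epsilon$.
\end{enumerate}
\hfill$\Box$

\section{Discussion}
Universal hashing turns simultaneous unpredictability into simultaneous secrecy, whatever the number of parties and however they are entangled. In particular, two-party monogamy of BB84 states is all that is needed for $t\to t+1$ indistinguishability. Several questions remain. We have not optimized the exponents, and we do not know whether the term $t\log(t/\epsilon)$ in the ciphertext length can be reduced. The proof of Theorem \ref{thm:hash} is not an efficient reduction, so it does not settle the conjecture of \cite{AB} for computationally hidden secrets in odd characteristic. Finally, it would be interesting to obtain security against an unbounded number of copies from one-way functions alone. By Corollary \ref{cor}, search security would suffice for one-bit messages.

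\appendix
\section{Proof of Lemma \ref{lem:iso}}\label{app:iso}
The argument is sequential decoding, with a union bound of the kind proved in \cite{Gao}. Let $f=\ip{\psi}{(F_1\otimes\cdots\otimes F_k)\psi}$, and note that $f\leq L'$. The parties share a random set $\mathcal T\subseteq\mathcal Y$ that contains each element independently with probability $s=f/(4kL')$. Party $i$ goes through the elements $x\in\mathcal T$ in a fixed common order. For each $x$ it performs the measurement with Kraus operators $F_{i,x}^{1/2}$ (accept) and $(I-F_{i,x})^{1/2}$ (reject). It outputs the first accepted element.

Put $G_x=I-\bigotimes_i(I-F_{i,x})^{1/2}$. The tensor factors commute, so $0\leq G_x\leq I$ and $G_x\leq\sum_iF_{i,x}$. Hence $\sum_xG_x\leq kL'I$. Let $A_y$ be the ordered product of $I-G_x$ over the elements $x\in\mathcal T$ that precede $y$. It is independent of the event $y\in\mathcal T$. Therefore
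\begin{equation}\label{eq:seq}
\ps\geq s\,\E_{\mathcal T}\big\|(F_1\otimes\cdots\otimes F_k)^{1/2}A\psi\big\|^2.
\end{equation}
For $0\leq G\leq I$, the map $(\alpha,\beta)\mapsto(I-G)^{1/2}\alpha+G^{1/2}\beta$ is a contraction. So for any vectors $\xi,\eta$,
\[
\|\xi-(I-G)\eta\|^2=\|(I-G)(\xi-\eta)+G\xi\|^2\leq\|\xi-\eta\|^2+\ip{\xi}{G\xi}.
\]
By induction, $\|\psi_y-A_y\psi_y\|^2\leq\sum_{x\in\mathcal T\setminus\{y\}}\ip{\psi_y}{G_x\psi_y}$. It follows that $\E_{\mathcal T}\|\psi-A\psi\|^2\leq skL'=f/4$. The triangle inequality in (\ref{eq:seq}) now gives $\ps\geq sf/4=f^2/(16kL')$.\hfill$\Box$

\section{Proof of Lemma \ref{lem:sym}}\label{app:sym}
Random phases are used to pass between independent samples and identical copies in \cite{CGKNY,AG}. We give the short argument for our scheme.

Consider independent ciphertexts first. Averaging one ciphertext over $\chi$ removes all coherence between different nonces. What remains is a basic ciphertext with uniform $\nu$ and $x$. The $t$ nonces fail to be distinct with probability at most $t^22^{-N}$.

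For identical copies, fix $g$, $X$ and the message $m$, and average the $t$-fold tensor power of the ciphertext over $\chi$. The block indexed by nonce tuples $(\nu_1,\dots,\nu_t)$ and $(\nu'_1,\dots,\nu'_t)$ survives exactly when every nonce occurs an even number of times in the two tuples together. If either tuple has distinct entries, this means that the other is a permutation of it. The average is therefore a mixture of two parts. The part with repeated nonces has weight at most $t^22^{-N}$. The other part is the uniform mixture, over sets $\{\nu_1<\cdots<\nu_t\}$ in a fixed ordering of the nonces, of the states
\[
\frac1{\sqrt{t!}}\sum_{\pi\in S_t}\bigotimes_{j=1}^t\ket{\Gamma(\nu_{\pi(j)},X(\nu_{\pi(j)}),m)}.
\]
The values $X(\nu_j)$ are independent and uniform. An adversary in the basic game can prepare this state without the key. It sorts its ciphertexts by nonce and then applies the normalized sum over permutations, which is an isometry on the span of states with strictly increasing nonces. It can then run the given attack.\hfill$\Box$

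\end{document}
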